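\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dw}{d_{tot}}
\newcommand{\vs}{\varsigma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A contraction argument for homotopy moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action preserving a closed $(n+1)$-form, Fr\'egier, Laurent-Gengoux and Zambon showed that homotopy moment maps are the primitives of a natural cocycle in the Chevalley--Eilenberg--de Rham complex. We give a simpler proof of this theorem, based on the fact that a cochain of this complex is determined by its contractions. It needs neither the Cartan formula for multivector fields nor a Lie group. The same argument produces moment maps from cocycles $\omega-\mu$ of the Cartan model.
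\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In symplectic geometry, a moment map lifts the action of a Lie algebra $\g$ on a manifold $M$ to the Poisson algebra of functions. When the symplectic form is replaced by a closed $(n+1)$-form $\omega$, the Poisson algebra is replaced by an $L_\infty$-algebra \cite{Rogers, Zambon}, and the lifts are the \emph{homotopy moment maps} of \cite{CFRZ}.

The main theorem of Fr\'egier, Laurent-Gengoux and Zambon \cite[Lemma 2.3, Cor.~2.4, Prop.~2.5]{FLZ}, found independently by Ryvkin and Wurzbacher \cite[\S 3]{RW}, turns the study of these maps into linear algebra. It collects the iterated contractions of a form $\sigma$ into an element $\wt\sigma$ of the complex $\cC=\wedge^{\ge1}\g^*\otimes\Omega(M)$, and asserts that:
\begin{itemize}
\item on invariant forms $\sigma\mapsto\wt\sigma$ is a chain map, so that $\wt\omega$ is a cocycle;
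\item the primitives of $\wt\omega$ are, up to explicit signs, the homotopy moment maps.
\end{itemize}
The second assertion is a comparison of signs. The work lies in the first, for which two arguments are available.

The argument of \cite{FLZ} treats $\wt\sigma$ one component at a time. It rests on the extended Cartan formula of Madsen and Swann \cite[Lemma 3.4]{MS}, quoted there without proof, which expands $d\,\iota_{v_k}\cdots\iota_{v_1}\sigma$ into signed sums over indices and pairs of indices. The recent relative theory of \cite{Dj} is built on the same formula, proved there by induction on $k$.

The other argument is geometric \cite[\S 6]{CFRZ}, \cite[\S 1.2]{MR}. For an action of a Lie group $G$, one identifies $\wedge\g^*\otimes\Omega(M)$, as a complex, with the invariant forms on $G\times M$. One then checks that the action map is equivariant and computes its derivative, in order to recognize $\pm\wt\sigma$ as the difference of the pullbacks of $\sigma$ along the action and along the projection.

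In this note we use neither the extended Cartan formula nor the passage to $G\times M$. For $x\in\g$, let $I_x$ be contraction with $x$, acting on \emph{both} factors of $\wedge\g^*\otimes\Omega(M)$. It is immediate from the definitions that
\begin{itemize}
\item an element $c\in\cC$ is determined by its contractions $I_xc$,
\item $I_x\wt\sigma$ is just the differential form $\iota_{v_x}\sigma$.
\end{itemize}
So an identity involving $\wt\sigma$ can be checked after applying $I_x$, and this removes all the iterated contractions at once. What remains is two lines of ordinary Cartan calculus (see \S\ref{sec:main}). The same two lines replace the only other use of the extended Cartan formula in the proofs of \cite{FLZ}, which concerns equivariant cohomology (see \S\ref{sec:eq}).

\bigskip
\noindent\textbf{Remark:}
Only the proofs are meant to be new, and their ingredients are classical. The operators $I_x$ are those of H.~Cartan's theory of differential algebras \cite{Cartan}, in whose language $\sigma-\wt\sigma$ is the horizontal extension of $\sigma$. Existence and uniqueness of horizontal extensions underlie the equivalence of the Weil and Cartan models \cite{Cartan, MQ, Kalkman}, \cite[Ch.~4]{GS}. Checking identities by contracting them is an old device in Lie algebra cohomology, see e.g.\ \cite{HS}. We are not aware of an earlier proof of the theorem along these lines. The comparison of signs is that of \cite{FLZ}, written uniformly in the degree as in \cite[\S 1.1]{MR}.

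\section{Closed forms and moment maps}\label{sec:def}

We fix notation and recall the definition of a moment map. Our standing assumptions are:

\begin{center}
\fbox{\parbox[c]{11.8cm}{\begin{center}
$\omega$ is a closed $(n+1)$-form on a manifold $M$, with $n\ge1$,\\
$\g\to\mathfrak{X}(M)$, $x\mapsto v_x$, is a Lie algebra morphism with $\cL_{v_x}\omega=0$.
\end{center}}}
\end{center}

An action of a Lie group preserving $\omega$, as in \cite{FLZ}, provides such data. We abbreviate $\iota_x:=\iota_{v_x}$ and $\cL_x:=\cL_{v_x}$, and call a form \emph{invariant} if every $\cL_x$ annihilates it. The operators $\iota_x$ anticommute with each other, and
\begin{equation}\label{eq:cartanM}
d\iota_x+\iota_xd=\cL_x,\qquad \cL_x\iota_y-\iota_y\cL_x=\iota_{[x,y]}.
\end{equation}

By $\wedge^k\g^*\otimes\Omega^j(M)$ we mean the space of skew-symmetric $k$-linear maps from $\g$ to $\Omega^j(M)$, so $\g$ may have infinite dimension. Its elements have \emph{weight} $k$ and \emph{degree} $k+j$. The operators $d,\iota_x,\cL_x$ act on the values of such a map $c$, while the Chevalley--Eilenberg differential acts on its arguments:
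\[
(d_\g c)(x_0,\dots,x_k)=\sum_{i<j}(-1)^{i+j}\,c([x_i,x_j],x_0,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_k).
\]
In weight zero $d_\g$ vanishes. For a form $\sigma$ and $k\ge1$ we put
\[
\sigma_k(x_1,\dots,x_k):=\iota_{x_k}\cdots\iota_{x_1}\sigma .
\]
Finally let $\vs(k):=-(-1)^{k(k+1)/2}$, so that $\vs(k-1)\vs(k)=(-1)^k$.

\begin{defi}[{\cite{CFRZ}, \cite[Def.~1.3]{FLZ}}]\label{def:momap}
A \textbf{homotopy moment map} consists of maps $f_k\in\wedge^k\g^*\otimes\Omega^{n-k}(M)$, $k=1,\dots,n$, such that, with $f_0=f_{n+1}=0$,
\begin{equation}\label{eq:momap}
d_\g f_{k-1}+df_k+\vs(k)\,\omega_k=0\qquad\text{for }k=1,\dots,n+1.
\end{equation}
\end{defi}

The case $k=1$ reads $df_1(x)=-\iota_x\omega$, that is, $f_1(x)$ is a Hamiltonian form for $v_x$. The cases $k\ge2$ are the equations by which \cite[Def.~1.3]{FLZ} spells out that $f$ is an $L_\infty$-morphism from $\g$ to the algebra of observables $L_\infty(M,\omega)$.

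\section{Contractions in the double complex}\label{sec:main}

This section contains the proof of the main theorem. Consider
\[
\wedge\g^*\otimes\Omega(M)=\Omega(M)\oplus\cC,\qquad \cC:=\wedge^{\ge1}\g^*\otimes\Omega(M),
\]
with the operators given in weight $k$ by
\[
\dw:=d_\g+(-1)^kd,\qquad I_x:=i_x+(-1)^k\iota_x,\qquad L_x:=\ad^*_x+\cL_x .
\]
Here $i_xc:=c(x,\cdot,\dots,\cdot)$ and $(\ad_x^*c)(x_1,\dots,x_k):=-\sum_jc(x_1,\dots,[x,x_j],\dots,x_k)$. On $\Omega(M)$ the three operators reduce to $d$, $\iota_x$, $\cL_x$. The summand $\cC$ is preserved by $\dw$ and $L_x$, and $(\cC,\dw)$ is the complex of \cite{FLZ}.

The relations \eqref{eq:cartanM} also hold\footnote{In $(d_\g c)(x,\dots)$, the terms with $x$ inside the bracket add up to $\ad_x^*c$, and the others to $-d_\g i_xc$. In $(\ad^*_xc)(y,\dots)$, the term with $y$ inside the bracket is $-i_{[x,y]}c$, and the others add up to $\ad_x^*i_yc$.} for $d_\g$, $i_x$, $\ad_x^*$. Operators on arguments commute with operators on values, and the signs $(-1)^k$ make the odd ones anticommute. Hence all mixed terms cancel, and
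\begin{equation}\label{eq:cartan}
\dw I_x+I_x\dw=L_x,\qquad L_xI_y-I_yL_x=I_{[x,y]}.
\end{equation}

To any form $\sigma$ we associate, as in \cite{FLZ}, the finite sum
\[
\wt\sigma:=\sigma_1-\sigma_2+\sigma_3-\cdots\in\cC .
\]

\begin{lemma}\label{lem:contr}
\leavevmode
\begin{itemize}
\item[a)] If $c\in\cC$ and $I_xc=0$ for all $x\in\g$, then $c=0$.
\item[b)] $I_x\wt\sigma=\iota_x\sigma$ for all $\sigma\in\Omega(M)$ and $x\in\g$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose $c\neq0$, and let $c_k$ be its non-zero component of lowest weight $k\ge1$. The component of $I_xc$ of weight $k-1$ is $c_k(x,\cdot,\dots,\cdot)$, which is non-zero for some $x$.

b) The component of $I_x\wt\sigma$ of weight $0$ is $\sigma_1(x)=\iota_x\sigma$. That of weight $k\ge1$ is $(-1)^ki_x\sigma_{k+1}-\iota_x\sigma_k$, which vanishes because $\iota_{x_k}\cdots\iota_{x_1}\iota_x=(-1)^k\iota_x\iota_{x_k}\cdots\iota_{x_1}$.
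\end{proof}

\begin{thm}[\cite{FLZ, RW}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] Every invariant form $\sigma$ satisfies $\dw\wt\sigma=\wt{d\sigma}$. In particular $\dw\wt\omega=0$.
\item[ii)] Let $\varphi=\varphi_1+\dots+\varphi_n\in\cC$ have degree $n$, with $\varphi_k$ of weight $k$. The maps $f_k:=\vs(k)\varphi_k$ form a homotopy moment map if and only if $\dw\varphi=\wt\omega$.
\end{itemize}
Hence a homotopy moment map exists exactly when $[\wt\omega]=0$ in $H^{n+1}(\cC)$, and in that case these maps form an affine space over the $n$-cocycles of $\cC$.
\end{thm}

\begin{proof}
i) We use \eqref{eq:cartan}, Lemma \ref{lem:contr} b) and \eqref{eq:cartanM}, in this order. For all $x,y\in\g$,
\[
I_yL_x\wt\sigma=L_xI_y\wt\sigma-I_{[x,y]}\wt\sigma=\cL_x\iota_y\sigma-\iota_{[x,y]}\sigma=\iota_y\cL_x\sigma=0,
\]
so $L_x\wt\sigma=0$ by Lemma \ref{lem:contr} a). Therefore
\[
I_x\dw\wt\sigma=-\dw I_x\wt\sigma=-d\iota_x\sigma=\iota_xd\sigma=I_x\wt{d\sigma},
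\]
so $\dw\wt\sigma=\wt{d\sigma}$, again by Lemma \ref{lem:contr} a).

ii) Put $\varphi_0=\varphi_{n+1}=0$. The components of $\dw\varphi-\wt\omega$ have weights $k=1,\dots,n+1$, and they are
\[
d_\g\varphi_{k-1}+(-1)^k(d\varphi_k+\omega_k)=\vs(k-1)\bigl(d_\g f_{k-1}+df_k+\vs(k)\,\omega_k\bigr).
\]
Their vanishing is \eqref{eq:momap}.
\end{proof}

\begin{remark}
The manifold entered only through \eqref{eq:cartanM} and the anticommutativity of the $\iota_x$. Thus $\Omega(M)$ may be replaced by any non-negatively graded complex carrying such operators, with no change in the proof. This covers the differential algebras mentioned in the introduction of \cite{FLZ} and the relative de Rham complex of \cite{Dj}.
\end{remark}

\begin{remark}
The higher Jacobi identities of $L_\infty(M,\omega)$ were not used, so the extended Cartan formula does not enter through them either. On the contrary, let $\g$ be the Lie algebra of all vector fields preserving $\omega$. In weight $k\ge2$ the equation $\dw\wt\omega=0$ reads $d\omega_k=(-1)^kd_\g\omega_{k-1}$, which is the identity from which Rogers \cite{Rogers} derives them.
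\end{remark}

\section{Cocycles in the Cartan model}\label{sec:eq}

This section is not needed for Theorem \ref{thm:main}. It shows that the same argument yields \cite[Lemma 4.1, Prop.~4.4]{FLZ}.

Let $F\colon\g\to\Omega^N(M)$ be linear, with $\iota_xF(x)=0$ for all $x$. The expression
\[
F_k(x_1,\dots,x_k):=\iota_{x_{k-1}}\cdots\iota_{x_1}F(x_k)
\]
is skew-symmetric in $x_1,\dots,x_{k-1}$, and for $k\ge2$ it vanishes when $x_1=x_k$. Hence it is totally skew-symmetric, and $\wt F:=F_1+F_2+\cdots$ lies in $\cC$. Since $i_xF_{k+1}=(-1)^{k-1}\iota_xF_k$ for $k\ge1$, we have
\begin{equation}\label{eq:IF}
I_x\wt F=F(x).
\end{equation}

\begin{prop}\label{prop:F}
If moreover $\cL_xF(y)=F([x,y])$ for all $x,y\in\g$, then $\dw\wt F=-\wt{dF}$.
\end{prop}

\begin{proof}
The right hand side is defined, as $\iota_xdF(x)=\cL_xF(x)=F([x,x])=0$. By \eqref{eq:cartan} and \eqref{eq:IF},
\[
I_yL_x\wt F=\cL_xF(y)-F([x,y])=0,
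\]
so $L_x\wt F=0$ by Lemma \ref{lem:contr} a). Therefore
\[
I_x\dw\wt F=-\dw I_x\wt F=-dF(x)=-I_x\wt{dF},
\]
and Lemma \ref{lem:contr} a) gives the claim.
\end{proof}

The hypotheses of the next statement hold whenever $\omega-\mu$ is a cocycle in the Cartan model of a group action. The result first appeared in \cite{CFRZ}.

\begin{cor}
Let $\mu\colon\g\to\Omega^{n-1}(M)$ be linear, and suppose that for all $x,y\in\g$
\[
d\mu(x)=-\iota_x\omega,\qquad \cL_x\mu(y)=\mu([x,y]),\qquad \iota_x\mu(x)=0.
\]
Then the maps $f_k(x_1,\dots,x_k):=\vs(k)\,\iota_{x_{k-1}}\cdots\iota_{x_1}\mu(x_k)$, $k=1,\dots,n$, form a homotopy moment map.
\end{cor}

\begin{proof}
By Prop.~\ref{prop:F} and \eqref{eq:IF}, $I_x\dw\wt\mu=-d\mu(x)=\iota_x\omega$. Lemma \ref{lem:contr} gives $\dw\wt\mu=\wt\omega$, and Theorem \ref{thm:main} ii) applies.
\end{proof}

\end{document}
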